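\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\poly}{\mathrm{poly}}

\title{Dynamic Approximation Schemes for Interval Scheduling on Many Machines and for Unsplittable Flow on a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On one machine, a $(1+\eps)$-approximate schedule of weighted intervals can be maintained in polylogarithmic time per insertion or deletion. On two or more machines, the known dynamic algorithms lose a constant factor. We give a deterministic fully dynamic $(1+\eps)$-approximation for \emph{any} number of machines, even one that varies along the time axis. Its worst-case update time is $F(\eps)\log^{13}n$, independent of the number of machines, the rewards and the coordinates.

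This is a special case of a result for \emph{unsplittable flow on a path} (UFP), where jobs have arbitrary demands and share an arbitrary capacity profile. In the same update time we maintain a $(1+\eps)$-approximate solution that exceeds the capacities by a factor of at most $1+\eps$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, this excess cannot be avoided. The result gives a new static bound as well: UFP with resource augmentation has an approximation scheme running in near-linear time. In the previous schemes for UFP, with or without augmentation, the exponent of $n$ depends on $\eps$.
\end{abstract}

\section{Introduction}

In \emph{weighted interval scheduling}, every job occupies a fixed range of time and pays a reward if it is processed. There are $M$ machines, each running one job at a time, and we look for the most rewarding set of jobs that fits. When all jobs are known, this is a minimum-cost flow problem~\cite{AS87}. In a reservation system, however, requests are made and cancelled all the time, and one would like to repair the schedule much faster than recomputing it. Maintaining an exact optimum needs almost linear time per operation under a standard conjecture, already for $M=1$~\cite{GP22}. The natural goal is therefore a $(1+\eps)$-approximation with polylogarithmic update time.

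For $M=1$ this goal was reached by Henzinger, Neumann and Wiese~\cite{HNW20}. Compton, Mitrovi\'c and Rubinfeld~\cite{CMR} then made the update time $\poly(\log n,1/\eps)$, and began the study of weighted jobs on several machines. There they gave two algorithms. One has a ratio tending to $\frac{e}{e-1}(1+\eps)$, and its update time is at least linear in $M$ and in the spread of the rewards. The other runs in polylogarithmic time and has expected ratio $e(1+\eps)$.

A pool of machines is the simplest kind of shared resource. Jobs may also ask for different amounts of the resource, and the available amount may depend on the time. The problem then becomes \emph{unsplittable flow on a path} (UFP), which is strongly NP-hard~\cite{BSW11} and for which even a static approximation scheme was found only in 2022~\cite{GMW22}. This leads to the following question.
\begin{center}
\emph{Can a near-optimal schedule be maintained in polylogarithmic time\\ when many jobs may run at once?}
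\end{center}
We answer it positively for machines, and for UFP under a slight increase of the capacities.

\subsection{Computation Model}
\subparagraph{Dynamic setting.}
An update inserts or deletes one job. The number of machines, or more generally the capacity profile, is given in advance and is preprocessed in linear time. The number $n$ is a known upper bound on the number of jobs present at any moment and on the number of pieces of the profile. One update can force a linear number of changes in every good solution. So, as in~\cite{HNW20,CMR}, the solution is stored implicitly. A query asks for its total reward or whether it contains a given job. Arithmetic operations, floors and logarithms take unit time.

\subsection{Our Results}
Throughout, $F(\eps)=2^{2^{O(\eps^{-2}\log(1/\eps))}}$.

\begin{theorem}[Weighted dynamic, multiple machines]\label{thm:machines}
For every $\eps\in(0,1/2)$ and every $M$, there is a deterministic fully dynamic algorithm for $(1+\eps)$-approximate weighted interval scheduling on $M$ machines. Updates take $F(\eps)\log^{13}n$ and queries take $F(\eps)\log^2 n$ worst-case time. The same holds if at most $M(t)$ jobs may run at time $t$, for a given integer step function $M(\cdot)$.
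\end{theorem}

Theorem~\ref{thm:machines} uses no extra machines. We derive it in Section~\ref{sec:machines} from our main result, which is proved in Section~\ref{sec:ufp}.

\begin{theorem}[Weighted dynamic, arbitrary demands and capacities]\label{thm:ufp}
For every $\eps\in(0,1/2)$ and every capacity profile $u$, there is a deterministic fully dynamic algorithm for UFP that maintains a set of jobs with reward at least $\OPT/(1+\eps)$ and load at most $(1+\eps)u(t)$ at every time $t$. Here $\OPT$ is the optimum under the capacities $u$. Updates take $F(\eps)\log^{13}n$ and queries take $F(\eps)\log^2n$ worst-case time.
\end{theorem}

To our knowledge, Theorem~\ref{thm:machines} is the first dynamic approximation scheme for weighted jobs on any $M\ge2$ machines, and Theorem~\ref{thm:ufp} is the first dynamic algorithm for UFP.

Both relaxations in Theorem~\ref{thm:ufp} are needed. Without the capacity increase, inserting the jobs one by one would give an efficient polynomial-time approximation scheme (EPTAS) for UFP, and none exists unless $\mathrm{FPT}=\mathrm{W}[1]$~\cite{Wiese17}. By strong NP-hardness, $F$ cannot be a polynomial in $1/\eps$ unless $\mathrm P=\mathrm{NP}$. Neither argument applies to Theorem~\ref{thm:machines}. Our dependence on $\eps$ is far worse than that of~\cite{CMR} for one machine, and we leave open whether $\poly(\log n,1/\eps)$ update time is possible for all $M$.

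\subsubsection{Implications in Other Settings}
\subparagraph{Static algorithms.}
Inserting all jobs and then querying each of them gives the following.

\begin{corollary}[Static, near-linear time]\label{cor:static}
For every UFP instance, a set of jobs with reward at least $\OPT/(1+\eps)$ and load at most $(1+\eps)u$ can be computed deterministically in time $F(\eps)\,n\log^{13}n$.
\end{corollary}

We are not aware of an earlier EPTAS for UFP with resource augmentation, with any polynomial dependence on $n$.

\subsection{Related Work}
The closest dynamic results are those of~\cite{HNW20,CMR} described above. For unit rewards, $(1+\eps)$-approximations are known on one machine~\cite{HNW20,BCIK20,CMR}, and on $M$ machines with update time $O(M\log(n)/\eps)$~\cite{CMR}. Gawrychowski and Pokorski~\cite{GP22} maintain exact solutions for unit rewards in sublinear time. Eberle et al.~\cite{EMNSW21} give a dynamic approximation scheme for knapsack, which is UFP with all intervals equal.

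For static UFP, Bonsma, Schulz and Wiese~\cite{BSW11} gave a $(7+\eps)$-approximation, and a $(2+\eps)$-approximation with resource augmentation. Batra et al.~\cite{BGKMW15} gave a quasi-polynomial-time scheme, and a polynomial-time scheme when the ratios of reward to demand lie in a bounded range. Grandoni, M\"omke and Wiese obtained running time $n^{O_\eps(\log\log n)}$, first with resource augmentation and then without it~\cite{GMW21}, and finally $n^{O_\eps(1)}$~\cite{GMW22}. That last result needs no augmentation, so Corollary~\ref{cor:static} does not supersede it.

\subparagraph{Other related work.}
Hwang~\cite{Hwang26} recently gave a static EPTAS for a different problem on intervals, in which all jobs must be assigned to a fixed number of machines and the largest load is minimized.

\section{Overview of Our Techniques}\label{sec:overview}
On one machine, the jobs chosen so far leave free ranges of time, and a subproblem is described by the two ends of a range. On many machines they leave a staircase of free capacity inside each range. There are far too many staircases to tabulate. We show that \emph{one number} per range is enough.

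\subsection{One Number per Block (Section~\ref{sec:structure})}
The \emph{density} of a job is its reward divided by its demand. After a small loss, the jobs fall into $O(\log n)$ levels, with a large constant gap in density between consecutive levels. We partition time hierarchically into \emph{blocks}, so that a block of level $g$ is worth about as much as a full-capacity job of level $g$, up to a constant. A job of level $g$ lies inside a block of level $g$. It reserves its demand on every child block that it meets, even where it covers only a part of the child. Each block then sees a single reserved amount.

Reservations overstate the load, and the excess adds up over all levels. We abandon a block once its accumulated excess passes an $\eps$ fraction of the capacity. Every unit of excess is caused by an endpoint of a denser job, and the density gap lets that job pay for its share of the abandoned reward. Each endpoint pays once, so the loss does not grow with the number of levels.

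\subsection{Measuring Time (Sections~\ref{sec:measure} and~\ref{sec:blocks})}
To form the blocks we need to know how much a range of time is worth. We maintain a measure $\nu$ on the time axis that bounds the optimum of every range up to a constant, and whose total mass is within a constant of the global optimum. An update changes $\nu$ at only $O(\log n)$ points. Block borders are evenly spaced quantiles of $\nu$, and each block tries polylogarithmically many offsets for them.

\subsection{Solving One Level (Section~\ref{sec:plans})}
Inside a block, the jobs of its own level can be grouped into constantly many bundles. We cannot enumerate the positions of the bundles. Instead we guess their sizes and how they overlap, and place them greedily by earliest finishing time, using range queries. A Helly-type argument shows that the greedy placement respects the varying capacities.

\subsection{Comparison with Prior Work}
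Storing solutions between the points of a fine grid, on top of a balanced search tree, follows~\cite{HNW20,CMR}. The reduction to a bounded range of capacities is due to~\cite{BSW11}. Creating gaps by shifting goes back to~\cite{HM85} and is used for dynamic matching in~\cite{GuptaPeng13}. Density classes, hierarchical decompositions of the path and step-function estimates of the load are central to the static schemes~\cite{BGKMW15,GMW21,GMW22}. Our measure is built in the spirit of the local-ratio method~\cite{BBFNS01}, and its analysis uses sampling with alteration as in~\cite{CCGK07}. Guessing the shape of a small solution is familiar from parameterized algorithms for unsplittable flow~\cite{Wiese17,MW21}. What we add is the charging argument that reduces a subproblem to one number, the dynamic measure, and a search within one level that takes polylogarithmic time.

\section{Problem Setup}\label{sec:setup}
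The capacity profile is a right-continuous step function $u:\R\to\R_{\ge0}$. A job $j$ has an interval $I_j=[s_j,f_j)$, a demand $d_j>0$ and a reward $w_j>0$. Its \emph{density} is $\rho_j=w_j/d_j$ and its \emph{bottleneck} is $\beta_j=\min_{t\in I_j}u(t)$. We ignore jobs with $d_j>\beta_j$. For a set $S$ of jobs, $w(S)$ and $d(S)$ are its total reward and demand, and $\load_S(t)$ is the total demand of its jobs containing $t$. The set is \emph{feasible} if $\load_S\le u$ everywhere. The largest reward of a feasible set is $\OPT$.

We shrink each interval at both ends by its own infinitesimal amount, and give each job a \emph{key}, a point just to the right of its start. This does not change which sets satisfy $\load_S\le cu$, for any $c$. From now on intervals are closed, and all endpoints, keys and breakpoints of $u$ are distinct.

A static range-minimum tree gives, in $O(\log n)$ time, the minimum of $u$ on any interval, and also the point
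\[
\last_\kappa(z)=\sup\{t\le z: u(t)\le\kappa\}.
\]
This point is $z$, a breakpoint of $u$, or $-\infty$.

We assume that $k=1/\eps$ is an integer and $k\ge10$. We allow errors $O(\eps)$ and rescale $\eps$ at the end. We use the constants
\[
\Lambda=2k^{k-1},\qquad A=256\Lambda^2/\eps,\qquad \Gamma=20\Lambda A/\eps^2,\qquad P=\Gamma^k .
\]
The notation $O_\eps(\cdot)$ hides factors of at most $2^{\poly(P)}$, which is the function $F(\eps)$.

\section{Dynamic Unsplittable Flow on a Path}\label{sec:ufp}
This section proves Theorem~\ref{thm:ufp}. We first reduce to instances with bounded capacities and well-separated densities. We then construct the blocks, show that some near-optimal solution respects them, and show how to find such a solution one level at a time.

\subsection{Normalizing the Instance}\label{sec:normalize}
Let $\cU$ be the set of multiples of $\eps$ in $[1,\Lambda]$.

\begin{definition}[Normalized instance]
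An instance is \emph{normalized} if the following hold.
\begin{itemize}
\item The profile $u$ takes values in $\cU$, and $d_j\le\beta_j$ for every job.
\item Demands and densities each come from a fixed set of $O_\eps(\log n)$ consecutive powers of $1+\eps$.
\item There are fixed numbers $L=O_\eps(\log n)$ and $r_g=r_0P^g$ such that every job has a \emph{level} $g\in\{1,\dots,L\}$ with $\Gamma r_{g-1}\le\rho_j<r_g$. The total reward of all jobs is at most $r_L$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reduction}
Suppose that on normalized instances we can maintain a set with reward $(1-O(\eps))\OPT$ and load at most $u+3\eps$, within the time bounds of Theorem~\ref{thm:ufp}. Then Theorem~\ref{thm:ufp} holds.
\end{lemma}

\begin{proof}
We apply four transformations in turn.

\emph{Capacities.} For $\alpha\in\{0,\dots,k-1\}$, discard the jobs with $\lfloor\log_k\beta_j\rfloor\equiv\alpha\pmod k$. Some $\alpha$ loses at most $\eps\OPT$. With $U_i=k^{\alpha+1+ik}$, every remaining job belongs to a \emph{band} $i$, meaning that $U_i\le\beta_j<\eps U_{i+1}$. We solve each band separately under the profile
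\[
u_i=\min\{\max\{u,U_i\},\,2\eps U_{i+1}\}.
\]
Consider the band-$i$ jobs of a feasible set that contain a point $t$. Each contains a point of capacity less than $\eps U_{i+1}$. Those having such a point at or before $t$ all contain the rightmost of these points, and symmetrically for the others. Their total demand is thus below $2\eps U_{i+1}$. So a feasible set restricted to band $i$ is feasible for $u_i$.

Conversely, take for each band a set of load $(1+O(\eps))u_i$. Fix $t$ and let $i$ be the highest band with a chosen job containing $t$. Then $U_i\le u(t)$, so $u_i(t)\le u(t)$. The lower bands contribute $O(\sum_{i'<i}\eps U_{i'+1})=O(\eps U_i)$. Hence the union has load $(1+O(\eps))u$.

Within a band, divide capacities and demands by $U_i$ and round the capacities up to $\cU$. The new profile is a monotone function of $u$, so one range-minimum tree serves all bands.

\emph{Demands.} Always accept the jobs of demand at most $\eps/n$. They add at most $\eps$ to the load. Round the other demands down to powers of $1+\eps$, and then round rewards down so that densities are powers of $1+\eps$.

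\emph{Rewards.} Let $q=n/\eps$. For each integer $m$, keep an instance of the jobs with $q^{m-1}\le w_j<q^{m+1}$. Answer from the instance $m=\lfloor\log_q w_{\max}\rfloor$, where $w_{\max}$ is the largest reward present in the band. The jobs it omits are worth at most $\eps w_{\max}$ in total, and $w_{\max}$ is at most the optimum of the band. Within one instance, demands and densities each range over a ratio of $O_\eps(n^3)$.

\emph{Densities.} For $\alpha'\in\{0,\dots,k-1\}$, discard the jobs with $\lfloor\log_\Gamma\rho_j\rfloor\equiv\alpha'\pmod k$. Some $\alpha'$ loses at most an $\eps$ fraction of the optimum. With $r_g=\Gamma^{\alpha'+gk}$, each remaining job has $\Gamma r_{g-1}\le\rho_j<r_g$ for some $g$. Renumber the possible levels from $1$, and add empty levels until $r_L\ge nq^{m+1}$.

We run all choices of $\alpha$ and $\alpha'$, create an instance when its first job arrives, and keep track of the choices with the largest maintained reward. Each job belongs to at most $2k^2$ normalized instances.
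\end{proof}

For the rest of the section the instance is normalized. We put
\[
\tau_g=Ar_g\qquad\text{and}\qquad\delta=\eps/L .
\]

\subsection{A Measure on the Time Axis}\label{sec:measure}
We store the keys in a red-black tree. A node $Q$ has a key $c_Q$ and a \emph{range} $R(Q)$, the open interval of points whose search passes through $Q$, bounded by keys of ancestors or by $\pm\infty$. A job $j$ is \emph{owned} by the highest node whose key lies in $I_j$. This is the node $Q$ with $c_Q\in I_j\subset R(Q)$. All other keys in $I_j$ belong to descendants of $Q$.

We assign a mass $m(Q)\ge0$ to every node, from the leaves upwards. For a set $I\subseteq\R$, let $\nu(I)$ be the total mass of the keys in $I$. A job $j$ owned by $Q$ is \emph{exposed} if
\[
\nu([s_j,c_Q))<\rho_j/4\qquad\text{and}\qquad\nu((c_Q,f_j])<\rho_j/4 .
\]
This depends only on the masses of proper descendants of $Q$. We define $m(Q)$ as the value of the fractional knapsack
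\[
\max\Big\{\sum_j w_jx_j:\ \sum_j d_jx_j\le\Lambda,\ 0\le x_j\le1\Big\}
\]
over the exposed jobs owned by $Q$.

\begin{lemma}\label{lem:measure}
\textup{(a)} If $S$ is feasible and all its jobs lie in an interval $I$, then $w(S)\le5\Lambda\,\nu(I)$.

\textup{(b)} $\nu(\R)\le128\Lambda\,\OPT$.
\end{lemma}

\begin{proof}
(a) Since $\load_S\le\Lambda$, we have
\begin{equation}\label{eq:fubini}
\sum_{j\in S}d_j\,\nu(I_j)\le\Lambda\,\nu(I).
\end{equation}
A job that is not exposed has $w_j\le4d_j\nu(I_j)$, so such jobs contribute at most $4\Lambda\nu(I)$. The exposed jobs of $S$ owned by $Q$ all contain $c_Q$. Their demand is at most $\Lambda$, so their reward is at most $m(Q)$. Summing over the keys in $I$ adds at most $\nu(I)$.

(b) Let $x$ combine optimal solutions of all the knapsacks, so that $\sum_jw_jx_j=\nu(\R)$. Let $\lambda(Q)$ be the sum of $d_jx_j$ over the jobs that contain $c_Q$ and are owned by proper ancestors of $Q$. Only exposed jobs have $x_j>0$, so
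\[
\sum_Q m(Q)\lambda(Q)\le\sum_j d_jx_j\,\frac{\rho_j}{2}=\frac{\nu(\R)}{2}.
\]
Set $x_j=0$ for the jobs owned by nodes with $\lambda(Q)\ge1$. The remaining $x$ has reward at least $\nu(\R)/2$.

Fix a point $t$. The owners of the remaining jobs containing $t$ lie on the search path of $t$. Among the owners with key at most $t$, the deepest one, $Q$, has the largest key. The jobs through $t$ of the other such owners therefore contain $c_Q$. They contribute less than $1$ to the load of $x$ at $t$, and the jobs of $Q$ contribute at most $\Lambda$. The owners with key greater than $t$ are symmetric. So $x$ has load at most $2(\Lambda+1)\le4\Lambda$.

Now sample each job independently with probability $x_j/(16\Lambda)$. Keep a sampled job $j$ if the other sampled jobs containing $s_j$ have total demand at most $1/2$. Their expected demand is at most $1/4$, so by Markov's inequality a sampled job is kept with probability at least $1/2$. The kept jobs with $d_j>1/2$ are pairwise disjoint, and hence feasible. The other kept jobs have load at most $1$, as one sees by considering the last of them to start among those containing a given point. They are feasible too. Thus $2\,\OPT\ge\nu(\R)/(64\Lambda)$.
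\end{proof}

\subsection{Hierarchical Decomposition}\label{sec:blocks}
The \emph{grid} $Z_g$ consists of $\pm\infty$ and the keys of the nodes $Q$ with $\nu(R(Q))>\delta\tau_g$. Note that $Z_g\subseteq Z_{g-1}$. These nodes are closed under taking ancestors. So the open interval between two consecutive points of $Z_g$ either contains no key or is the range of a node outside the grid. In both cases its mass is at most $\delta\tau_g$.

\begin{definition}[Block]
A \emph{block of level $g$} is an open interval $(a,b)$ with $a,b\in Z_g$ and $\nu((a,b))\le2\tau_g$. Equal intervals at different levels count as different blocks.
\end{definition}

Since $\nu(\R)$ is at most the total reward of all jobs, $\R$ is a block of level $L$.

\begin{lemma}\label{lem:few}
A block of level $g$ contains $O(\delta^{-1}\log n)$ points of $Z_g$. Hence any point lies in the closure of $O(\delta^{-2}\log^2n)$ blocks of level $g$.
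\end{lemma}

\begin{proof}
Let $Q$ be a grid node with key in the block $(a,b)$. If $R(Q)\not\subseteq(a,b)$, then $Q$ is on the search path of $a$ or of $b$. Otherwise the subtree of $Q$ contains a lowest grid node, whose range lies in $(a,b)$. Lowest grid nodes have disjoint ranges of mass greater than $\delta\tau_g$. So there are at most $2/\delta$ of them inside $(a,b)$, and each has $O(\log n)$ ancestors.
\end{proof}

Let $B=(a,b)$ be a block of level $g\ge2$, and let $o\in\{\delta,2\delta,\dots,1\}$ be an \emph{offset}. For $c\in Z_{g-1}\cap B$, let $c^-$ be its predecessor in $Z_{g-1}$, and put
\[
Y_c=\big(\,\nu((a,c^-]),\ \nu((a,c])\,\big].
\]
We call $c$ a \emph{border} if $Y_c$ contains a number of the form $(o+i)\tau_{g-1}$ with $i\in\mathbb Z$. The borders split $B$ into open intervals, the \emph{children} of $B$ under this offset. A block of level $1$ has no borders and no children.

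\begin{lemma}\label{lem:children}
For every offset, $B$ has at most $2P+1$ children, and each is a block of level $g-1$. For a uniformly random offset, a job $j$ inside $B$ contains a border with probability at most $\nu(I_j)/\tau_{g-1}+2\delta$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_{g-1}$. The sets $Y_c$ are consecutive disjoint intervals in $(0,2P\tau]$, so there are at most $2P$ borders. For a child $C$, the union of the $Y_c$ over $c\in Z_{g-1}\cap C$ contains no number $(o+i)\tau$, so it has length less than $\tau$. The part of $C$ after its last grid point adds mass at most $\delta\tau$. Hence $\nu(C)\le2\tau$.

The union of the $Y_c$ over $c\in Z_{g-1}\cap I_j$ is an interval of length at most $\nu(I_j)+\delta\tau$. It contains at most $\nu(I_j)/(\delta\tau)+2$ multiples of $\delta\tau$. Each multiple has the form $(o+i)\tau$ for exactly one of the $1/\delta$ offsets.
\end{proof}

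A \emph{hierarchy} is obtained by starting from the level-$L$ block $\R$, choosing an offset for it, and continuing in the same way in each child down to level $1$.

\subsection{Existence of a Structured Solution}\label{sec:structure}
Fix a hierarchy and a set $S$ of jobs. For a block $B$ of level $g$ in the hierarchy, let $S_B$ be the set of level-$g$ jobs of $S$ that lie inside $B$. Let $\lceil\cdot\rceil_\delta$ denote rounding up to a multiple of $\delta$. The \emph{reserve} of a block is defined by $h(\R)=0$ and, for a child $C$ of $B$, by
\begin{equation}\label{eq:reserve}
h(C)=\big\lceil\,h(B)+d(\{j\in S_B: I_j\cap C\ne\emptyset\})\,\big\rceil_\delta .
\end{equation}

\begin{lemma}\label{lem:structure}
There are a hierarchy, a feasible set $S$, and a set of \emph{live} blocks that contains $\R$ and is closed under taking parents, such that
\begin{enumerate}
\item[\textup{(a)}] $\sum_{B\text{ live}}w(S_B)\ge(1-4\eps)\OPT$, and
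\item[\textup{(b)}] $h(B)+\load_{S_B}(t)\le u(t)+2\eps$ for every live block $B$ and every $t\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g(j)$ for the level of job $j$.

\emph{Deleting jobs that contain borders.}
Choose all offsets independently at random. Let $S^*$ be an optimal solution, and let $S$ consist of the jobs $j\in S^*$ that lie inside a block of level $g(j)$ of the hierarchy. By Lemma~\ref{lem:children}, a job $j\in S^*$ is deleted with probability at most
\[
\sum_{g=g(j)}^{L-1}\Big(\frac{\nu(I_j)}{\tau_g}+2\delta\Big)\le\frac{2\nu(I_j)}{\tau_{g(j)}}+2\eps .
\]
We have $w_j/\tau_{g(j)}\le d_j/A$. By~\eqref{eq:fubini} and Lemma~\ref{lem:measure}(b), the expected loss is at most
\[
\frac{2\Lambda\,\nu(\R)}{A}+2\eps\,\OPT\le3\eps\,\OPT .
\]
Fix a hierarchy that loses no more than this.

\emph{Defining the live blocks.}
The \emph{excess} of a block is defined by $e(\R)=0$ and, for a child $C$ of $B$, by
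\[
e(C)=e(B)+d(\{j\in S_B: j\text{ has an endpoint in }C\}).
\]
A block is live if its excess is at most $\eps$. Excess never decreases down the hierarchy, so the parent of a live block is live.

A job that meets $C$ and has no endpoint in $C$ covers all of $C$. By induction from the root, for a block $B$ of level $g$ and $t\in B$,
\[
h(B)\le\load_{\{j\in S:\,g(j)>g\}}(t)+e(B)+(L-g)\delta .
\]
Since $S$ is feasible and $L\delta=\eps$, this gives (b).

\emph{Charging the other blocks.}
Let $W(C)$ be the sum of $w(S_{C'})$ over $C'=C$ and all descendants $C'$ of $C$. If $C$ has level $g-1$, Lemma~\ref{lem:measure}(a) gives $W(C)\le10\Lambda Ar_{g-1}$. A job $j\in S_B$ has an endpoint in at most two children $C$ of $B$. For each of them it adds $d_j$ to the excess of $C$ and of all descendants of $C$, and it adds to no other excess. Therefore
\[
\sum_{B\text{ not live}}w(S_B)\le\frac1\eps\sum_Be(B)\,w(S_B)
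\le\frac1\eps\sum_{j\in S}2d_j\cdot10\Lambda Ar_{g(j)-1}
\le\frac{20\Lambda A}{\eps\,\Gamma}\,w(S)=\eps\,w(S).
\]
The last inequality uses $\rho_j\ge\Gamma r_{g(j)-1}$. This proves (a).
\end{proof}

\subsection{Efficiently Approximating One Level}\label{sec:plans}
Fix a block $B=(a,b)$ of level $g$ and an offset, and thus the borders and children of $B$. In this subsection all jobs have level $g$.

Given a threshold $\theta>0$, a job is \emph{small} if its demand is at most $\theta$ and \emph{large} otherwise. Two small jobs are of the same \emph{kind} if they have the same density and the same bottleneck. Two large jobs are of the same kind if they also have the same demand.

\begin{definition}[Plan]
A \emph{plan} consists of a threshold $\theta$ and a sequence of \emph{steps}. A step names a kind and pairs $(\sigma_1,D_1),\dots,(\sigma_m,D_m)$, with $\sigma_1\ge\dots\ge\sigma_m\ge a$ and all $D_i>0$. The steps are executed in order, as follows.
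\begin{enumerate}
\item Let $p$ be the deadline of the previous step of the same kind, or $p=a$ if there is none. The \emph{deadline} of this step is the least $z$ such that, for every $i$, the jobs of this kind with $s_j>\sigma_i$ and $p<f_j\le z$ have total demand at least $D_1+\dots+D_i$. The plan fails if there is no such $z<b$.
\item Sort the jobs of this kind with $p<f_j\le z$ by decreasing start. The step \emph{selects} the longest prefix of total demand at most $D_1+\dots+D_m$.
\item For each $i$, the step makes a \emph{reservation} on $(\sigma_i,z]$. It has \emph{height} $D_i$ and the bottleneck of the kind.
\end{enumerate}
Each $\sigma_i$ must be an \emph{anchor} of the step. The anchors are $a$, the borders of $B$, and the points $\last_\kappa(z')\ge a$, where $\kappa\in\cU$ and $z'$ is the deadline of an earlier step.
\end{definition}

A plan refers to its anchors by name, so it can be written down before it is executed. No anchor is the start of a job.

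For a child $C$, let $H(C)$ be the total height of the reservations that meet $C$. A plan is \emph{valid for} $h\ge0$ if it does not fail and, for all $\kappa\in\cU$ and all $t\in B$ with $u(t)\le\kappa$,
\begin{equation}\label{eq:valid}
h+\big(\text{total height of the reservations that contain $t$ and have bottleneck}\le\kappa\big)\le\kappa+3\eps .
\end{equation}

\begin{lemma}\label{lem:sound}
Let $X$ be the set of jobs selected by a plan that is valid for $h$. No job is selected twice, and all jobs of $X$ lie inside $B$. Moreover, $h+\load_X\le u+3\eps$ on $B$, and $\load_X\le H(C)$ on each child $C$.
\end{lemma}

\begin{proof}
Different kinds are disjoint, and steps of the same kind use disjoint ranges of finishing times. So no job is selected twice.

Consider one step and a point $t\le z$. Let $i$ be the number of its pairs whose anchor is at least $t$. If $i\ge1$, the jobs with $s_j>\sigma_i$ have demand at least $D_1+\dots+D_i$, and they precede every job with $s_j\le t$ in the sorted order. So the selected jobs with $s_j\le t$ have demand at most $D_{i+1}+\dots+D_m$. This also holds for $i=0$. The bound is the total height of the step's reservations containing $t$.

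In particular, all selected jobs start after $\sigma_m\ge a$. Summing over the steps gives $\load_X\le H(C)$ on $C$. A step that selects a job containing $t$ has bottleneck at most $u(t)$. So~\eqref{eq:valid} with $\kappa=u(t)$ gives $h+\load_X(t)\le u(t)+3\eps$.
\end{proof}

\begin{lemma}\label{lem:complete}
There is an explicit list of $O_\eps(\log n)$ plans, independent of the jobs present, with the following property. Let $h\ge0$, and let $X$ be a feasible set of level-$g$ jobs inside $B$ with $h+\load_X\le u+2\eps$ on $B$. Then some plan in the list is valid for $h$, selects reward at least $(1-\eps)w(X)$, and has
\[
H(C)\le d(\{j\in X: I_j\cap C\neq\emptyset\})\qquad\text{for every child }C.
\]
\end{lemma}

\begin{proof}
If $X=\emptyset$, the plan with no steps works. Assume $X\neq\emptyset$. Densities at level $g$ lie between $r_g/P$ and $r_g$. So Lemma~\ref{lem:measure}(a) gives $d(X)\le K$, where $K=10\Lambda AP$. Put
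\[
N_0=4K/\eps+2P+1,\qquad N_1=N_0^2\,|\cU|\,\big(1+\lceil\log_{1+\eps}P\rceil\big),\qquad\gamma=\frac{\eps}{2N_1PK}.
\]
Let $\theta$ be the power of two in $(\gamma d(X)/2,\ \gamma d(X)]$. Then $\theta\le\eps/2$, and $X$ has at most $2/\gamma$ large jobs.

\emph{Forming bundles.}
Give each endpoint of a small job of $X$ a weight equal to the demand of the job. Cut $B$ at its borders. Then cut it further, greedily from left to right, into \emph{slices} that each contain endpoint weight at most $\eps$. Slices are open on the left and closed on the right, except that the last one omits $b$. The total weight is at most $2K$ and each weight is at most $\eps/2$, so at most $N_0$ slices are needed.

A \emph{small bundle} consists of the small jobs of $X$ that have a given kind, start in a given slice and end in a given slice. There are at most $N_1$ small bundles. The \emph{hull} of such a bundle is the union of the slices from its starting slice to its ending slice. Its \emph{amount} is its total demand rounded down to a multiple of $\theta$. Bundles of amount zero are dropped. Each large job $j\in X$ is a bundle by itself, with hull $(s_j,f_j]$ and amount $d_j$.

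We write hulls as $(x,y]$. Every hull contains a point whose capacity is the bottleneck of its kind. If a hull contains $t$ and a job of the bundle does not, then the job is small and has an endpoint in the slice of $t$. Hence, for all $t\in B$,
\begin{equation}\label{eq:hull}
h+\big(\text{total amount of the bundles whose hull contains }t\big)\le h+\load_X(t)+\eps\le u(t)+3\eps .
\end{equation}

\emph{Forming the plan.}
Each large bundle gives one step. Small bundles of the same kind whose hulls have the same right end $y$ together give one step. Order the steps by $y$, breaking ties arbitrarily. A bundle with hull $(x,y]$ contributes the pair $(\sigma,D)$, where $D$ is its amount and $\sigma$ is the largest anchor of its step that is at most $x$. All jobs of the bundle start after $\sigma$.

We claim that each step succeeds, with deadline $z\le y$. By induction, the number $p$ of this step is $a$ or is at most the right hull end of the previous step of the same kind. All jobs in the bundles of the current step finish after that point. These jobs alone meet all requirements of the step. So $z$ is at most their last finishing time, which is at most $y$ and less than $b$.

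\emph{Bounding the reward.}
A large step selects exactly one job, with the same reward as its bundle. For small jobs, rounding loses demand less than $\theta$ per bundle, and taking a prefix loses less than $\theta$ per step. Jobs of one kind have equal density, which is less than $r_g$. The lost reward is therefore at most
\[
2N_1\theta\,r_g\le2N_1\gamma\,d(X)\,r_g\le2N_1\gamma P\,w(X)\le\eps\,w(X).
\]

\emph{Bounding $H(C)$.}
A bundle with hull $(x,y]$ has its reservation on $(\sigma,z]$ with $z\le y$. Since $a$ and the borders are anchors, $(\sigma,x]$ contains no border. So the reservation meets only children that the hull meets. No slice meets two children, so every job of the bundle meets all these children too. The amount of a bundle is at most its demand, and the bound on $H(C)$ follows.

\emph{Checking validity.}
Fix $\kappa\in\cU$ and $t\in B$ with $u(t)\le\kappa$. Consider the bundles that have bottleneck at most $\kappa$ and whose reservation contains $t$. If there are none, \eqref{eq:valid} holds because $h\le u(t)+2\eps$. Otherwise, let bundle~1 have the smallest right hull end $y_1$ among them, and let bundle~2 have the largest left hull end $x_2$. The intersection of all their hulls is $(x_2,y_1]$. We show that it contains a point $t^*\in B$ with $u(t^*)\le\kappa$.

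If the hull of bundle~2 ends at $y_1$, then the intersection is this hull, and it contains such a point. Otherwise the step of bundle~1 precedes the step of bundle~2. Let $z_1$ be the deadline of the earlier step, and let $\sigma_2$ be the anchor chosen for bundle~2. Both reservations contain $t$, so
\[
\last_\kappa(z_1)\ge t>\sigma_2 .
\]
The point $\last_\kappa(z_1)$ is an anchor of the later step, and $\sigma_2$ is the largest such anchor that is at most $x_2$. Hence $\last_\kappa(z_1)>x_2$. So there is a point $t^*\in(x_2,z_1]\subseteq(x_2,y_1]$ with $u(t^*)\le\kappa$.

Applying~\eqref{eq:hull} at $t^*$ now gives~\eqref{eq:valid}.

\emph{Counting the plans.}
The number $d(X)$ lies between the smallest possible demand and $K$, so there are $O_\eps(\log n)$ choices of $\theta$. The plan has at most $N_1+2/\gamma$ steps, each with at most $N_0$ pairs. Every amount is at most $2\theta/\gamma$. It is either a multiple of $\theta$ or a power of $1+\eps$ greater than $\theta$. So for fixed $\theta$ there are $\poly(P)$ choices for each kind, each amount and each anchor name. This gives $2^{\poly(P)}$ plans per threshold, and the list consists of all of them.
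\end{proof}

\subsection{Combining All Ingredients -- Proof of Theorem~\ref{thm:ufp}}\label{sec:combine}

\subparagraph{The table.}
For every block $B$ of every level and every multiple $h\ge0$ of $\delta$, we define a set of jobs $\Sol(B,h)$. Try every offset of $B$ and every plan from the list of Lemma~\ref{lem:complete} that is valid for $h$. Each such choice gives the candidate
\[
\{\text{jobs selected by the plan}\}\ \cup\bigcup_{C\text{ child of }B}\Sol\big(C,\lceil h+H(C)\rceil_\delta\big).
\]
Let $\Sol(B,h)$ be a candidate of largest reward, or $\emptyset$ if there is no candidate. The union is disjoint, because the children are disjoint and their solutions use only lower levels. No plan is valid for $h>\Lambda+1$, so only $O(\Lambda/\delta)$ values of $h$ need to be stored. The maintained solution is $\Sol(\R,0)$ at level $L$.

\begin{lemma}\label{lem:table}
The set $\Sol(\R,0)$ has load at most $u+3\eps$ and reward at least $(1-5\eps)\OPT$.
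\end{lemma}

\begin{proof}
For the load, we show by induction on the level that
\[
h+\load_{\Sol(B,h)}(t)\le u(t)+3\eps\quad\text{whenever some job of $\Sol(B,h)$ contains }t .
\]
If only jobs selected by the plan contain $t$, this is Lemma~\ref{lem:sound}. Otherwise $t$ lies in a child $C$ and in a job of that child's solution. By Lemma~\ref{lem:sound}, $h$ plus the load of the selected jobs at $t$ is at most $\lceil h+H(C)\rceil_\delta$. The induction hypothesis for $C$ finishes the step.

For the reward, take the hierarchy and the set $S$ of Lemma~\ref{lem:structure}. We show by induction that, for every live block $B$ and every multiple $h\le h(B)$ of $\delta$,
\[
w(\Sol(B,h))\ge(1-\eps)\sum_{B'}w(S_{B'}),
\]
where $B'$ ranges over $B$ and its live descendants. Use the offset that the hierarchy chose for $B$. By Lemma~\ref{lem:structure}(b), we may apply Lemma~\ref{lem:complete} to $X=S_B$. It gives a plan that is valid for $h$ and selects reward at least $(1-\eps)w(S_B)$. By~\eqref{eq:reserve}, this plan has $\lceil h+H(C)\rceil_\delta\le h(C)$ for every child $C$. So the induction hypothesis applies to all live children. Taking $B=\R$ and using Lemma~\ref{lem:structure}(a) completes the proof.
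\end{proof}

\subparagraph{Data structures.}
Each node $Q$ of the key tree stores $m(Q)$ and $\nu(R(Q))$. We keep the job endpoints, each grid $Z_g$, and the blocks of each level in balanced search trees. For each triple of density, bottleneck and demand, we store the points $(s_j,f_j)$ in a dynamic two-dimensional range tree. It supports updates, and counting and summing over axis-parallel boxes, in $O(\log^2n)$ worst-case time~\cite{WL85}. We use the sums to carry the original, unrounded rewards along with the rounded ones. The total demand in a box, of one density or of one kind, is then available in $O_\eps(\log^3n)$ time.

The exposed jobs of a given density that are owned by $Q$ form a box. Its sides are found by searching the subtree of $Q$ by mass. So $m(Q)$ can be computed from the subtrees of its children in $O_\eps(\log^4n)$ time.

A plan is executed in $O_\eps(\log^4n)$ time. Each deadline, and the last start included in each selected prefix, is found by binary search over the job endpoints. The jobs selected by a step are the jobs of one kind in one box. The ends of the reservations cut $B$ into $O_\eps(1)$ pieces, so~\eqref{eq:valid} is checked with $O_\eps(1)$ range-minimum queries. The borders are found by $O_\eps(1)$ searches by mass.

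A table entry stores its reward, its boxes, its children, and the values of $h$ passed to them. There are $1/\delta$ offsets and $O_\eps(\log n)$ plans, and $1/\delta=O_\eps(\log n)$. So one entry is computed from the level below in $O_\eps(\log^6n)$ time.

\subparagraph{Updates.}
We first update the range trees and the key tree. Call a key \emph{touched} if it is the inserted or deleted key, or if the subtree or the range of its node has changed. In a red-black tree, $O(\log n)$ subtrees change. If a subtree is unchanged but its range changes, then it contains a neighbor of the inserted or deleted key, which accounts for $O(\log n)$ more nodes. An untouched node has the same range, the same subtree and the same jobs inside its range as before, so its mass is unchanged. We recompute the masses of the touched nodes from the bottom up. Thus $\nu$ and the grids change only at $O(\log n)$ touched keys.

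Whether an interval is a block, and what its table entries are, depends only on the jobs, masses and grid points in its closure. The updated job contains its own key, which is touched. So a block whose closure contains no touched key needs no work. By Lemma~\ref{lem:few}, at each level only $O_\eps(\log^5n)$ old or new blocks have a touched key in their closure. We find them by walking along the old and the new grid from each touched key. We delete the old ones and compute the entries of the new ones, in the order $g=1,\dots,L$.

There are $O_\eps(\log n)$ levels, $O_\eps(\log^5n)$ blocks to recompute per level, and $O_\eps(\log n)$ entries per block. Each entry takes $O_\eps(\log^6n)$ time. The worst-case update time is $O_\eps(\log^{13}n)$.

\subparagraph{Queries.}
The total reward is stored with $\Sol(\R,0)$. To test a job $j$ of level $g$, start at this entry and repeatedly pass to the stored child containing $s_j$. At level $g$, check whether $j$ has the kind of one of the stored boxes and lies in that box. If an empty entry is met on the way, the answer is no. This takes $O_\eps(\log^2n)$ time.

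\medskip
Together with Lemma~\ref{lem:table}, this provides the algorithm required by Lemma~\ref{lem:reduction}, and Theorem~\ref{thm:ufp} follows.\qed

\section{Weighted Interval Scheduling on Multiple Machines}\label{sec:machines}
A set of intervals can be assigned to $M$ machines exactly when no point lies in more than $M$ of them. So scheduling on $M$ machines is UFP with unit demands and capacity $M$. It remains to remove the capacity increase.

\begin{proof}[Proof of Theorem~\ref{thm:machines}]
Run the algorithm of Theorem~\ref{thm:ufp} with unit demands and the profile
\[
u(t)=M(t)-\lfloor\eps M(t)\rfloor .
\]
The maintained set has load at most
\[
(1+\eps)u(t)\le M(t)-\lfloor\eps M(t)\rfloor+\eps M(t)<M(t)+1 .
\]
Its load is an integer, so it is at most $M(t)$.

Let $S^*$ be optimal for $M(\cdot)$. Since $u\ge(1-\eps)M$, giving the value $1-\eps$ to every job of $S^*$ is a feasible point of the linear program
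\[
\max\Big\{\sum_jw_jx_j:\ \sum_{j:\,t\in I_j}x_j\le u(t)\text{ for all }t,\quad 0\le x_j\le1\Big\}.
\]
The constraint matrix has consecutive ones in every column, so it is totally unimodular~\cite{Schrijver86}. As $u$ is integral, the program has an integral optimum. Hence the optimum under $u$ is at least $(1-\eps)w(S^*)$, and the maintained set has reward at least $\frac{1-\eps}{1+\eps}\,w(S^*)$. Rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
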